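\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs}
\evensidemargin \oddsidemargin

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\mmod}[1]{\,\,(\text{\rm mod}\,\, #1)}
\numberwithin{equation}{section}
\def\bfx{{\mathbf x}}
\def\grm{{\mathfrak m}}\def\grM{{\mathfrak M}}\def\grS{{\mathfrak S}}

\begin{document}
\title[Squares of sums of three cubes]{On squares of sums of three cubes: a short proof with a power saving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short proof, by classical methods, that all but $O(N^{1-1/288+\varepsilon})$ positive integers up to $N$ are sums of four squares of sums of three positive cubes.
\end{abstract}
\maketitle

\section{Introduction}
By Lagrange's theorem, the equation
\begin{equation}\label{sqa}n=t_{1}^{2}+t_{2}^{2}+t_{3}^{2}+t_{4}^{2}\end{equation}
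has an integral solution for every natural number $n$. When the variables are confined to a set about which little is known, a realistic aim is to solve it for almost all $n$. We are concerned here with the set $\mathscr{C}$ of sums of three positive cubes. This set is expected to have positive density. Davenport \cite{Dav} showed in 1939 that $\lvert\mathscr{C}\cap[1,X]\rvert\gg X^{13/15-\varepsilon}$, and much subsequent work has raised the exponent to $0.917\ldots$ (see Wooley \cite{Woo}).

Write $E(N)$ for the number of natural numbers $n\leq N$ such that (\ref{sqa}) has no solution with $t_{1},\ldots,t_{4}\in\mathscr{C}$. Pliego \cite[Theorem 1.1]{Pli} proved that
\begin{equation}\label{old}E(N)\ll N(\log N)^{-4/31+\varepsilon}.\end{equation}
He also showed that $E(N)\gg\log N$, and remarked that his methods seemed unable to save a power of $N$. We give a simpler proof of (\ref{old}), which does save a power.

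\begin{thm}\label{main}
Let $\varepsilon>0$. Then $E(N)\ll N^{1-1/288+\varepsilon}$. In particular, the estimate (\ref{old}) holds.
\end{thm}

The proof in \cite{Pli} draws on the two companion papers \cite{Pli1} and \cite{Pli2}. In it, two of the cubes in each triple are cubes of smooth numbers, and two of the triples are dilated by primes. The minor arc bound, taken from \cite{Pli2}, depends on Wooley's sixth moment estimate for smooth cubic Weyl sums \cite{Woo}, and succeeds only because the exponent in that estimate is slightly below $13/4$. The smooth variables then require a second set of major arcs, of logarithmic height, and a separate treatment of the region between the two sets.

Our variables run over all the integers in certain intervals, and there is a single dissection. The point is that the phase $\alpha(x^{3}+y^{3}+z^{3})^{2}$ couples $z$ to $x$ and $y$ only through the product $2\alpha(x^{3}+y^{3})z^{3}$, and that
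\begin{equation}\label{ident}x^{3}+y^{3}-x'^{3}-y'^{3}=3s(x-x')(x-y')\qquad\text{when}\quad x+y=x'+y'=s.\end{equation}
Cauchy's inequality and the divisor bound therefore reduce the exponential sum over $x,y,z$ to a count of the pairs $z,z'$ for which $\alpha z^{3}$ and $\alpha z'^{3}$ are close modulo $1$. For variables of size $P$ this saves essentially $P^{1/4}$, unless $\alpha$ is close to a rational with small denominator (Lemma \ref{weyl}). Four copies of the sum thus save $P$, whereas Davenport's elementary bounds cost only $P^{9/10}$ in the relevant mean value.

Lemma \ref{weyl} is the new step. It combines the well-known identity (\ref{ident}) with Vinogradov's way of treating bilinear sums and a large sieve device of Gallagher \cite{Gal}. The other ideas are borrowed. Lemma \ref{dav} is Davenport's diminishing ranges argument \cite{Dav}, and the averaging in Proposition \ref{minor} is a simple case of Br\"udern's pruning method \cite{Bru}. The use of Bessel's inequality is as in \cite{Pli}, and the discussion of the singular series follows \cite{Pli} and \cite{Pli1}, with the Cauchy--Davenport theorem in place of Weil's estimates. All of these arguments are given in full. We quote only textbook facts about complete sums and congruences, which are listed at the start of Section \ref{sec4}.

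\section{Notation and preliminary definitions}
Let $N$ be large, and put
$$P=(N/10)^{1/6},\qquad U=P^{4/5},\qquad Q=P^{1/8}.$$
We consider integers $n$ with $N/2<n\leq N$, so that $5<nP^{-6}\leq 10$. For $\bfx=(x,y,z)$ write $T(\bfx)=x^{3}+y^{3}+z^{3}$. When $1\leq Y\leq P$, let $r_{Y}(t)$ be the number of integer points $\bfx$ with $T(\bfx)=t$ in the box
$$\mathcal{B}(Y)=(0,Y]\times(0,Y]\times(P,2P].$$
Dividing by the volumes of the boxes, we define the weights $a_{t}=P^{-3}r_{P}(t)$ and $b_{t}=P^{-13/5}r_{U}(t)$, and set
$$f(\alpha)=\sum_{t}a_{t}e(\alpha t^{2}),\qquad g(\alpha)=\sum_{t}b_{t}e(\alpha t^{2}).$$
Both weights are supported on $\mathscr{C}\cap[1,10P^{3}]$ and have total mass $O(1)$. For measurable $\mathfrak{B}\subset\mathbb{R}/\mathbb{Z}$ let
$$R(n;\mathfrak{B})=P^{6}\int_{\mathfrak{B}}f(\alpha)^{3}g(\alpha)e(-\alpha n)\,d\alpha.$$
The major arcs $\grM$ are the union of the disjoint arcs $\|\alpha-a/q\|\leq QP^{-6}$ with $1\leq a\leq q\leq Q$ and $(a,q)=1$, and $\grm$ is their complement in $\mathbb{R}/\mathbb{Z}$. Call $n$ \emph{exceptional} if it is counted by $E(N)$. Orthogonality shows that
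\begin{equation}\label{zero}R(n;\grM)+R(n;\grm)=0\qquad\text{for exceptional $n$.}\end{equation}

The major arc contribution will be expressed in terms of
$$S(q,a)=q^{-3}\sum_{\bfx\bmod q}e_{q}\big(aT(\bfx)^{2}\big),\qquad A_{n}(q)=\sum_{\substack{a=1\\(a,q)=1}}^{q}S(q,a)^{4}e_{q}(-an),$$
$$v(\gamma)=\int_{[0,1]^{2}\times[1,2]}e\big(\gamma T(\bfx)^{2}\big)\,d\bfx,\qquad w(\gamma)=\int_{1}^{2}e(\gamma z^{6})\,dz,$$
and the truncated singular integral
$$J(n)=\int_{-Q}^{Q}v(\gamma)^{3}w(\gamma)e(-\gamma nP^{-6})\,d\gamma.$$
By symmetry, $A_{n}(q)$, $J(n)$ and $R(n;\grM)$ are real.

Section \ref{sec3} evaluates $R(n;\grM)$, and Section \ref{sec4} bounds the singular series from below. Section \ref{sec5}, which can be read independently of these, treats the minor arcs. The proof is completed in Section \ref{sec6}.

We write $e(\theta)=e^{2\pi i\theta}$ and $e_{q}(\theta)=e(\theta/q)$, and $\|\theta\|$ is the distance from $\theta$ to the nearest integer. The letter $p$ denotes a prime. Estimates involving $\varepsilon$ are asserted for all $\varepsilon>0$, and implicit constants depend at most on $\varepsilon$. The bound $\tau(m)\ll m^{\varepsilon}$ for the divisor function is used freely.

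\section{Approximation on the major arcs}\label{sec3}
The arcs are so narrow that the crudest approximation suffices.

\begin{lem}\label{major}
One has
$$R(n;\grM)=J(n)\sum_{q\leq Q}A_{n}(q)+O(P^{-1/10}).$$
\end{lem}
\begin{proof}
Let $\alpha=a/q+\beta$ with $q\leq Q$ and $\lvert\beta\rvert\leq QP^{-6}$, and let $Y\in\{P,U\}$. Cut $\mathcal{B}(Y)$ into half-open cubes of side $q$, leaving a remainder whose volume and number of integer points are $O(qPY)$. Each cube contains a complete set of residues $\bfx$ modulo $q$, and on it $\beta T(\bfx)^{2}$ varies by $O(q\lvert\beta\rvert P^{5})$. Hence
$$\frac{1}{PY^{2}}\sum_{t}r_{Y}(t)e(\alpha t^{2})=\frac{S(q,a)}{PY^{2}}\int_{\mathcal{B}(Y)}e\big(\beta T(\bfx)^{2}\big)\,d\bfx+O\Big(\frac{Q}{Y}+\frac{Q^{2}}{P}\Big).$$
On $\mathcal{B}(U)$ we have in addition $\beta T(\bfx)^{2}=\beta z^{6}+O(QP^{-3/5})$. After rescaling the integrals, we obtain
$$f(\alpha)=S(q,a)v(P^{6}\beta)+O(QP^{-3/5}),\qquad g(\alpha)=S(q,a)w(P^{6}\beta)+O(QP^{-3/5}).$$
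The main terms have modulus at most $1$, and $\grM$ has measure $O(Q^{3}P^{-6})$. Integration gives the lemma, since $Q^{4}P^{-3/5}=P^{-1/10}$.
\end{proof}

\section{The singular series}\label{sec4}
Put
$$S_{2}(q,a,b)=q^{-1}\sum_{t=1}^{q}e_{q}(at^{2}-bt),\qquad S_{3}(q,b)=q^{-1}\sum_{x=1}^{q}e_{q}(bx^{3}).$$
We use the following classical facts.
\begin{itemize}
\item[(i)] (Gauss sums.) If $(a,q)=1$ then $\lvert S_{2}(q,a,b)\rvert\leq(2/q)^{1/2}$. If $p\nmid 2a$ then $S_{2}(p,a,0)^{4}=p^{-2}$.
\item[(ii)] One has $S_{3}(q,b)\ll\big(q/(q,b)\big)^{-1/3}$, and $\lvert S_{3}(p,b)\rvert\leq 2p^{-1/2}$ if $p\nmid b$ (see \cite[Theorem 4.2 and Lemma 4.3]{Vau}).
\item[(iii)] (Cauchy--Davenport.) Non-empty sets $\mathcal{X},\mathcal{Y}$ of residues modulo $p$ satisfy $\lvert\mathcal{X}+\mathcal{Y}\rvert\geq\min(p,\lvert\mathcal{X}\rvert+\lvert\mathcal{Y}\rvert-1)$.
\item[(iv)] (Hensel.) An integer prime to $p$ is a square modulo every power of $p$ if it is a square modulo $p$ (modulo $8$ when $p=2$). It is a cube modulo every power of $p$ if it is a cube modulo $p$ (modulo $9$ when $p=3$).
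\end{itemize}
Define
$$\grS(n)=\sum_{q=1}^{\infty}A_{n}(q),\qquad\sigma(p)=\sum_{l=0}^{\infty}A_{n}(p^{l}).$$

\begin{lem}\label{conv}
One has $\sum_{q\geq 1}q^{1/3}\lvert A_{n}(q)\rvert\ll n^{\varepsilon}$ and $\grS(n)=\prod_{p}\sigma(p)$. Moreover, $\sigma(p)\geq 1-Cp^{-3/2}$ for an absolute constant $C$.
\end{lem}
\begin{proof}
Let $(a,q)=1$. Expanding $t\mapsto e_{q}(at^{2})$ in additive characters gives
$$S(q,a)=\sum_{b=0}^{q-1}S_{2}(q,a,b)S_{3}(q,b)^{3}.$$
By (i) and (ii) it follows that $S(q,a)\ll q^{-3/2}\sum_{b}(q,b)\leq\tau(q)q^{-1/2}$, whence
\begin{equation}\label{Apl}A_{n}(p^{l})\ll(l+1)^{4}p^{-l}.\end{equation}
For $q=p$, the terms with $b\neq 0$ contribute $O(p^{-1})$ in total, and so $S(p,a)^{4}=p^{-2}+O(p^{-5/2})$. Let $\chi_{p}=1$ if $p\mid n$, and $\chi_{p}=0$ otherwise. Since $\sum_{a=1}^{p-1}e_{p}(-an)=p\chi_{p}-1$, we obtain
\begin{equation}\label{Ap}A_{n}(p)=\chi_{p}p^{-1}+O(p^{-3/2}).\end{equation}
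The lower bound for $\sigma(p)$ follows from (\ref{Apl}) and (\ref{Ap}). The function $A_{n}(q)$ is multiplicative by the Chinese remainder theorem, so the same estimates give
$$\sum_{q\geq 1}q^{1/3}\lvert A_{n}(q)\rvert\leq\prod_{p}\big(1+\chi_{p}+O(p^{-7/6})\big)\ll\tau(n).$$
This also justifies the product formula.
\end{proof}

\begin{lem}\label{lower}
If $n=4^{k}m$ with $4\nmid m$, then $\grS(n)\gg 4^{-k}$.
\end{lem}
\begin{proof}
Let $M_{n}(p^{h})$ count the solutions of $T(\bfx_{1})^{2}+\dots+T(\bfx_{4})^{2}\equiv n\mmod{p^{h}}$. By orthogonality, $\sigma(p)=\lim_{h\to\infty}p^{-11h}M_{n}(p^{h})$. Take $h$ large. Call a residue $t$ modulo $p^{h}$ \emph{admissible} unless $p=3$ and $t\equiv\pm4\mmod{9}$.

For admissible $t$, the congruence $x^{3}+y^{3}+z^{3}\equiv t$ has a solution with $p\nmid x$ modulo $p$ (modulo $9$ when $p=3$). For $p=3$ this is clear, the cubes modulo $9$ being $0$ and $\pm1$. For other $p$ there are at least $(p+2)/3$ cubes modulo $p$, so (iii) gives a solution. If $p\nmid t$ then one of its variables is prime to $p$, and if $p\mid t$ we use $(1,-1,0)$ instead. Now let $y$ and $z$ vary in their classes modulo $p$, and solve for $x$ by (iv). This shows that $T(\bfx)\equiv t\mmod{p^{h}}$ has at least $p^{2h-2}$ solutions. Thus
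\begin{equation}\label{MM}M_{n}(p^{h})\geq p^{8h-8}M_{n}^{*}(p^{h}),\end{equation}
where $M_{n}^{*}(p^{h})$ counts the solutions of (\ref{sqa}) in admissible residues modulo $p^{h}$.

Let $\ell=8$, $9$ or $p$ according as $p=2$, $p=3$ or $p\geq5$. When $p=2$, suppose for the moment that $4\nmid n$. Then (\ref{sqa}) has a solution modulo $\ell$ with $p\nmid t_{1}$. For $p\geq5$, take $t_{1}=1$ and apply (iii). For $p\leq3$ one may take all $t_{i}\in\{0,1,2\}$, because each of $1,\ldots,9$ is a sum of four terms from $\{0,1,4\}$. Lift $t_{2},t_{3},t_{4}$ arbitrarily to residues modulo $p^{h}$, and solve for the first variable by (iv). When $p=3$ the root is congruent to $\pm t_{1}$ modulo $9$, so all four residues are admissible. Hence $M_{n}^{*}(p^{h})\geq(p^{h}/\ell)^{3}$.

For $p=2$ and general $n=4^{k}m$, take a solution for $m$ modulo $2^{h-2k}$, lift it in any of the $2^{4k}$ ways to residues modulo $2^{h-k}$, and multiply by $2^{k}$. This gives
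$$M_{n}^{*}(2^{h})\geq2^{4k}M_{m}^{*}(2^{h-2k})\geq4^{-k}2^{3h-9}.$$
By (\ref{MM}) we conclude that $\sigma(2)\geq2^{-17}4^{-k}$, and that $\sigma(p)\geq p^{-8}\ell^{-3}$ for odd $p$. We use these bounds for $p\leq 2C+2$, and Lemma \ref{conv} for the remaining primes.
\end{proof}

\section{Mean values over the minor arcs}\label{sec5}
We begin with the pointwise estimate described in the introduction. Put $X=14P^{3}$.

\begin{lem}\label{weyl}
Let $\alpha=a/q+\beta$, where $(a,q)=1$, $1\leq q\leq X$ and $\lvert\beta\rvert\leq(qX)^{-1}$. Write $Z=q(1+P^{6}\lvert\beta\rvert)$. Then
$$\lvert f(\alpha)\rvert^{4}\ll P^{\varepsilon}(P^{-1}+Z^{-1}).$$
\end{lem}
\begin{proof}
For $d\mid q$ let $I_{d}$ be the set of integers $z\in(P,2P]$ with $(z,q)=d$, so that $\lvert I_{d}\rvert\leq2P/d$. Put
$$F_{d}=\sum_{z\in I_{d}}\ \sum_{1\leq x,y\leq P}e\big(\alpha(x^{3}+y^{3}+z^{3})^{2}\big),\qquad W(\theta)=\sum_{z\in I_{d}}e(\theta z^{3}).$$
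Since $P^{3}f(\alpha)=\sum_{d\mid q}F_{d}$, it suffices to show that $\lvert F_{d}\rvert^{4}\ll P^{12+\varepsilon}(P^{-1}+Z^{-1})$.

Apply Cauchy's inequality in the variables $z$ and $s=x+y$, expand the square, and sum over $z$ first. This yields
$$\lvert F_{d}\rvert^{2}\ll\frac{P^{2}}{d}\sum_{\substack{1\leq x,y,x',y'\leq P\\x+y=x'+y'}}\big\lvert W\big(2\alpha(x^{3}+y^{3}-x'^{3}-y'^{3})\big)\big\rvert.$$
By (\ref{ident}) the argument of $W$ is $\alpha m$, where $m=6s(x-x')(x-y')$ and $\lvert m\rvert\leq X$. The three factors $s$, $x-x'$ and $x-y'$ determine the quadruple, so each $m\neq0$ occurs $O(P^{\varepsilon})$ times. The value $m=0$ occurs $O(P^{2})$ times. A second use of Cauchy's inequality gives
\begin{equation}\label{Fd}\lvert F_{d}\rvert^{4}\ll P^{10}+P^{7+\varepsilon}d^{-2}\sum_{1\leq m\leq X}\lvert W(\alpha m)\rvert^{2}.\end{equation}

Let $K$ be the number of pairs $z,z'\in I_{d}$ with $\|\alpha(z^{3}-z'^{3})\|<(2X)^{-1}$, and let $\Lambda(\xi)$ be the number of $z\in I_{d}$ with $\|\xi-\alpha z^{3}\|<(4X)^{-1}$. For $1\leq m\leq X$ one has
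$$\Big\lvert\int_{0}^{1}\Lambda(\xi)e(m\xi)\,d\xi\Big\rvert=\frac{\sin\big(\pi m/(2X)\big)}{\pi m}\lvert W(\alpha m)\rvert\geq\frac{\lvert W(\alpha m)\rvert}{\pi X}.$$
Parseval's identity therefore shows that
\begin{equation}\label{sieve}\sum_{1\leq m\leq X}\lvert W(\alpha m)\rvert^{2}\ll X^{2}\int_{0}^{1}\Lambda(\xi)^{2}\,d\xi\ll XK.\end{equation}

Consider a pair counted by $K$. We have $\lvert\beta(z^{3}-z'^{3})\rvert\leq7P^{3}\lvert\beta\rvert\leq(2q)^{-1}$. It follows that $q\mid z^{3}-z'^{3}$, for otherwise $\|\alpha(z^{3}-z'^{3})\|\geq(2q)^{-1}\geq(2X)^{-1}$. Consequently
$$3P^{2}\lvert\beta\rvert\lvert z-z'\rvert\leq\lvert\beta(z^{3}-z'^{3})\rvert=\|\alpha(z^{3}-z'^{3})\|<(2X)^{-1}.$$
Together with $\lvert z-z'\rvert\leq P$, this gives $\lvert z-z'\rvert\leq2Pq/Z$. Next put $r=q/(q,d^{3})$. As $r$ divides $q/d$, the integers $z/d$ and $z'/d$ are prime to $r$, and their cubes are congruent modulo $r$. A unit has at most three cube roots modulo any prime power. Hence, once $z$ is given, $z'$ lies in one of $O(P^{\varepsilon})$ classes modulo $dr$. Since $dr\geq q/d^{2}$, we find that
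$$K\ll P^{1+\varepsilon}(1+Pd^{2}/Z).$$
Substitution into (\ref{sieve}) and (\ref{Fd}) gives $\lvert F_{d}\rvert^{4}\ll P^{11+\varepsilon}+P^{12+\varepsilon}Z^{-1}$, as required.
\end{proof}

The next lemma is due to Davenport \cite{Dav}. The case $Y=P$ also follows from Hua's lemma.

\begin{lem}\label{dav}
For $1\leq Y\leq P$ one has $\sum_{t}r_{Y}(t)^{2}\ll P^{\varepsilon}(PY^{2}+P^{-1}Y^{9/2})$. In particular,
$$\sum_{t}a_{t}^{2}\ll P^{-5/2+\varepsilon}\qquad\text{and}\qquad\sum_{t}b_{t}^{2}\ll P^{-13/5+\varepsilon}.$$
\end{lem}
\begin{proof}
Let $\mathcal{U}$ be the set of integers $u=x^{3}+y^{3}$ with $1\leq x,y\leq Y$. Each has $O(P^{\varepsilon})$ such representations, because $x+y$ divides $u$ and then determines $xy$. It is thus enough to count the solutions of $z^{3}+u'=z'^{3}+u$ with $u,u'\in\mathcal{U}$ and $P<z\leq z'\leq2P$. Those with $z=z'$ number $O(PY^{2})$. In the others $z'=z+h$, where $1\leq h\leq H=Y^{3}P^{-2}$.

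Let $\rho=\rho(h,u)$ be the number of $z\in(P,2P]$ with $u+(z+h)^{3}-z^{3}\in\mathcal{U}$. We must bound $\sum\rho$, the sum being over $1\leq h\leq H$ and $u\in\mathcal{U}$. Two distinct values $z_{1},z_{2}$ counted by $\rho(h,u)$ produce elements $u_{1},u_{2}\in\mathcal{U}$ with
$$u_{1}-u_{2}=3h(z_{1}-z_{2})(z_{1}+z_{2}+h)\neq0.$$
Given $u_{1}$ and $u_{2}$, there are $O(P^{\varepsilon})$ choices for $h,z_{1},z_{2}$, and these determine $u$. Hence $\sum\rho(\rho-1)\ll P^{\varepsilon}Y^{4}$. Since $\rho\leq1+\sqrt{\rho(\rho-1)}$, Cauchy's inequality gives
$$\sum\rho\ll HY^{2}+P^{\varepsilon}(HY^{2})^{1/2}Y^{2}\ll PY^{2}+P^{\varepsilon-1}Y^{9/2}.$$
This proves the first claim. The other two are the cases $Y=P$ and $Y=U$.
\end{proof}

\begin{prop}\label{minor}
One has
$$\int_{\grm}\lvert f(\alpha)\rvert^{6}\lvert g(\alpha)\rvert^{2}\,d\alpha\ll P^{-6-1/16+\varepsilon}.$$
\end{prop}
\begin{proof}
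Let $\alpha\in\grm$, and use Dirichlet's theorem to choose $a$ and $q$ as in Lemma \ref{weyl}. Then $Z>Q$, since otherwise $\alpha\in\grM$. If $Z>P$, that lemma gives $\lvert f(\alpha)\rvert^{4}\ll P^{\varepsilon-1}$. If $Z\leq P$, then $q\leq P$ and $\lvert f(\alpha)\rvert^{6}\ll P^{\varepsilon}Z^{-3/2}\leq P^{\varepsilon}Q^{-1/2}Z^{-1}$. In either case,
$$\lvert f(\alpha)\rvert^{6}\ll P^{\varepsilon-1}\lvert f(\alpha)\rvert^{2}+P^{\varepsilon}Q^{-1/2}\sum_{q\leq P}\sum_{a=1}^{q}\frac{1}{q(1+P^{6}\|\alpha-a/q\|)}.$$
The integral in the proposition is therefore $O(P^{\varepsilon-1}L_{1}+P^{\varepsilon}Q^{-1/2}L_{2})$, where
$$L_{1}=\int_{0}^{1}\lvert f(\alpha)g(\alpha)\rvert^{2}\,d\alpha,\qquad L_{2}=\int_{-1/2}^{1/2}\sum_{q\leq P}\frac{1}{q}\sum_{a=1}^{q}\lvert g(a/q+\beta)\rvert^{2}\frac{d\beta}{1+P^{6}\lvert\beta\rvert}.$$

A natural number $m$ has $O(m^{\varepsilon})$ representations as a sum of two squares. Thus orthogonality, Cauchy's inequality and Lemma \ref{dav} give
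$$L_{1}=\sum_{m}\Big(\sum_{t^{2}+u^{2}=m}a_{t}b_{u}\Big)^{2}\ll P^{\varepsilon}\sum_{t}a_{t}^{2}\sum_{u}b_{u}^{2}\ll P^{-51/10+\varepsilon}.$$
In $L_{2}$ we expand the square, sum over $a$, and separate the terms $t=u$. By the divisor bound and Lemma \ref{dav},
$$\sum_{q\leq P}\frac{1}{q}\sum_{a=1}^{q}\lvert g(a/q+\beta)\rvert^{2}\leq\sum_{t,u}b_{t}b_{u}\sum_{\substack{q\leq P\\q\mid t^{2}-u^{2}}}1\ll P\sum_{t}b_{t}^{2}+P^{\varepsilon}\Big(\sum_{t}b_{t}\Big)^{2}\ll P^{\varepsilon}.$$
Hence $L_{2}\ll P^{-6+\varepsilon}$. The total is $O(P^{-6-1/10+\varepsilon}+P^{-6+\varepsilon}Q^{-1/2})$, and $Q^{1/2}=P^{1/16}$.
\end{proof}

\section{The singular integral and the proof of Theorem \ref{main}}\label{sec6}

\begin{lem}\label{integral}
For large $N$ and $N/2<n\leq N$ one has $J(n)\gg1$.
\end{lem}
\begin{proof}
On $[0,1]^{2}\times[1,2]$ the function $T(\bfx)^{2}$ has range $[1,100]$, and its derivative with respect to $z$ lies between $6$ and $240$. Taking $t=T(\bfx)^{2}$ as a variable in place of $z$, we find that $v(\gamma)=\int\phi(t)e(\gamma t)\,dt$, where $\phi$ is bounded, positive on $(1,100)$ and zero elsewhere. Likewise $w(\gamma)=\int\psi(t)e(\gamma t)\,dt$, where $\psi(t)=t^{-5/6}/6$ on $(1,64)$ and $\psi(t)=0$ elsewhere. The convolution $\Phi=\phi*\phi*\phi*\psi$ is then continuous, and is positive on $(4,364)$. It does not depend on $N$.

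By Plancherel's theorem $v$ and $w$ are square integrable, and $\lvert v\rvert\leq1$, so $v^{3}w$ is integrable. Fourier inversion now gives $J(n)=\Phi(nP^{-6})+o(1)$ as $N\to\infty$, uniformly in $n$. The lemma follows because $nP^{-6}\in[5,10]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N/2<n\leq N$, and write $n=4^{k}m$ with $4\nmid m$. The integers with $4^{k}>P^{1/48}$ are all multiples of the least power of $4$ exceeding $P^{1/48}$, so there are at most $NP^{-1/48}$ of them. For the others, Lemmata \ref{conv} and \ref{lower} give
$$\sum_{q\leq Q}A_{n}(q)=\grS(n)+O(P^{\varepsilon-1/24})\gg P^{-1/48},$$
and then $R(n;\grM)\gg P^{-1/48}$ by Lemmata \ref{major} and \ref{integral}.

Let $\mathcal{E}$ be the set of exceptional $n\in(N/2,N]$ with $4^{k}\leq P^{1/48}$. By (\ref{zero}), each $n\in\mathcal{E}$ satisfies $\lvert R(n;\grm)\rvert\gg P^{-1/48}$. Bessel's inequality and Proposition \ref{minor} yield
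$$\lvert\mathcal{E}\rvert P^{-1/24}\ll\sum_{n}\lvert R(n;\grm)\rvert^{2}\leq P^{12}\int_{\grm}\lvert f(\alpha)\rvert^{6}\lvert g(\alpha)\rvert^{2}\,d\alpha\ll P^{6-1/16+\varepsilon},$$
so that $\lvert\mathcal{E}\rvert\ll P^{6-1/48+\varepsilon}$. Since $N=10P^{6}$, the interval $(N/2,N]$ contains $O(N^{1-1/288+\varepsilon})$ exceptional integers in all. The theorem follows on replacing $N$ by $N/2,N/4,\ldots$ and adding.
\end{proof}

\end{document}
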